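\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\frB{\mathfrak{B}}
\newcommand\osc{\operatornamewithlimits{osc}}
\newcommand\sign{\operatorname{sign}}

\begin{document}

\title[Exact summability conditions on the drift]
{Exact summability conditions on the drift for uniqueness in It\^o equations and for continuity of caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
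We determine for which Orlicz classes between $L_{d+1}$ and $L_{d+2}$, given by a subpolynomial weight $\phi$, It\^o equations are well posed. The condition $\int|b|^{d+2}\phi(|b|)\,dxdt<\infty$ guarantees weak uniqueness if and only if $\int^{\infty}\phi(s)(\ln\ln s)^{d+1}\,ds/s=\infty$. The same test decides whether caloric functions are continuous when the diffusion is only measurable. Strong solvability and H\"older continuity have two other exact thresholds. All three lie in the supercritical range. Mixed norms are treated as well. In particular, weak uniqueness holds for drifts of any size in weak $L_{d+2}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the article $d\geq2$, points of $\bR^{d+1}$ are written as $z=(t,x)$, and $p,q$ are fixed numbers such that
\begin{equation}\label{1.1}
d+1<p<\infty,\qquad \frac dp+\frac2q=1 .
\end{equation}
The pair $p=q=d+2$ is a good one to keep in mind. We deal with the equation
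\begin{equation}\label{sde}
x_{s}=x+\int_{t}^{s}\sigma(r,x_{r})\,dw_{r}+\int_{t}^{s}b(r,x_{r})\,dr,\quad s\geq t .
\end{equation}
Here $w$ is a $d$-dimensional Wiener process, and $\sigma$ is a Borel function with values in the set $\bS_{\delta}$ of symmetric matrices with eigenvalues in $[\delta,\delta^{-1}]$, where $\delta\in(0,1)$ is fixed. Our questions are local, so the Borel function $b$ is always taken to have bounded support.

Krylov \cite{Kr20a} constructed weak solutions of \eqref{sde}, and strong Markov families of them, if $b\in L_{d+1}$ or $\int\|b(t,\cdot)\|_{p}^{q/2}\,dt<\infty$. The standard hypothesis for uniqueness is much stronger. It is the scale invariant Ladyzhenskaya--Prodi--Serrin condition $\int\|b(t,\cdot)\|_{p}^{q}\,dt<\infty$. The finer properties of solutions in \cite{Kr20b} are also obtained under a scale invariant hypothesis. Remark 4.1 of that paper raises the question of H\"older continuity of caloric functions without such a hypothesis and suggests that some self-similarity is needed.

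Our aim is to find exactly where uniqueness and continuity break down. Let $\phi>0$ be a nonincreasing function on $[0,\infty)$ that decays more slowly than any power. Consider the class of drifts for which
\begin{equation}\label{M}
\int_{\bR}\|b(t,\cdot)\|_{p}^{q}\,\phi\big(\|b(t,\cdot)\|_{p}\big)\,dt<\infty,
\end{equation}
or, when $p=q=d+2$, the class for which
\begin{equation}\label{I}
\int_{\bR^{d+1}}|b|^{d+2}\phi(|b|)\,dxdt<\infty .
\end{equation}
If $\phi(\infty)=0$, these classes are supercritical: the rescaled norms of $b$ in small cylinders can be arbitrarily large. Our main result, Theorem \ref{main}, says the following about either class.

(i) Weak uniqueness holds for all drifts in the class if and only if
\begin{equation}\label{W}
\int_{3}^{\infty}\phi(s)(\ln\ln s)^{q-1}\,\frac{ds}{s}=\infty .
\end{equation}
Here $\sigma$ is the unit matrix or any function of class VMO in $x$, and uniqueness holds among all solutions. The same condition is necessary and sufficient for the continuity of all caloric functions, with $\sigma$ only measurable.

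(ii) For unit $\sigma$, strong existence and pathwise uniqueness hold for all drifts in the class if and only if
\begin{equation}\label{S}
\int_{3}^{\infty}\phi(s)\,\frac{ds}{s}=\infty .
\end{equation}

(iii) All caloric functions are locally H\"older continuous if and only if
\begin{equation}\label{H}
\liminf_{s\to\infty}\phi(s)\ln s>0 .
\end{equation}

For instance, let $\phi(s)=(\ln s)^{-1}(\ln\ln s)^{-\gamma}$ for large $s$. Then H\"older continuity holds exactly for $\gamma\leq0$, strong solvability for $\gamma\leq1$, and weak uniqueness and continuity for $\gamma\leq q$. The case $\gamma=2$ gives weak uniqueness whenever $b$ is in weak $L_{d+2}$, or $\|b(t,\cdot)\|_{p}$ is in weak $L_{q}$, with no restriction on the norm. The iterated logarithm in \eqref{W} comes from the law of the iterated logarithm, which yields a simple example of nonuniqueness. The point of (i) is that no arrangement of singularities is worse than this example.

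In Section \ref{s2} we estimate from below the probability that a process follows a given curve. The estimate looks like a consequence of Girsanov's theorem, with a maximal function of $b$ in place of $b$, although that theorem is not available for our coefficients. In Section \ref{s3} we average over curves and obtain a Krylov--Safonov growth lemma with the right dependence on the size of the drift. This gives a modulus of continuity of caloric functions. In Section \ref{s4} that modulus is shown to imply weak uniqueness. Section \ref{s5} treats strong solutions, and Section \ref{s6} contains the main theorem and the counterexamples.

Strong solvability for $d/p+2/q<1$ goes back to Krylov and R\"ockner \cite{KR}, and the critical case is due to R\"ockner and Zhao \cite{RZ}; see also \cite{BFGM}. The most general results known to us allow critical Morrey or form-bounded drifts with sufficiently {\em small\/} norm; see \cite{Kr26a}, \cite{LZ}, and the works cited there. Extensions of the Krylov--Safonov theorem \cite{KS} to singular drifts are found in \cite{Kr21}, \cite{Kr26a} and use scale invariant conditions. On the negative side, weak uniqueness fails if $d/p+2/q>1$ \cite{GG}, and a discontinuous caloric function is exhibited in \cite{Kr26b}. Weakly unique equations with additive noise and no strong solutions are constructed in \cite{HR} and \cite{LZ}. The necessity in (ii) is read off from the example of Luo and Zhao \cite{LZ} and is not our contribution. Slightly supercritical conditions have been used for divergence-free drifts \cite{Ig} and for the Navier--Stokes equations \cite{MS}. We impose no structure on $b$, and we know of no earlier necessary and sufficient conditions of this kind. The restriction $p>d+1$ comes from the Aleksandrov estimate; the range $d\leq p\leq d+1$ is not treated.

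We use the notation
$$
B_{R}(x)=\{y:|y-x|<R\},\quad C_{T,R}(t,x)=[t,t+T)\times B_{R}(x),\quad C_{R}(z)=C_{R^{2},R}(z),
$$
$$
\Pi_{R}(t,x)=(t-R^{2},t+R^{2})\times B_{R}(x),\qquad Q_{R}=C_{R,R},
$$
omitting the center if it is the origin. The norm in $L_{p}(\bR^{d})$ is $\|\cdot\|_{p}$. For any exponents $p',q'$ we set
$$
\|f\|_{p',q'}=\Big(\int_{\bR}\|f(t,\cdot)\|_{p'}^{q'}\,dt\Big)^{1/q'},\qquad \|f\|_{p',q';Q}=\|fI_{Q}\|_{p',q'} .
$$
The corresponding Lebesgue and parabolic Sobolev spaces are $L_{p',q'}$ and $W^{1,2}_{p',q'}$. Lebesgue measure is denoted by $|\cdot|$, and $\tau_{Q}$ is the first exit time of $(s,x_{s})$ from $Q$. In Sections \ref{s2} and \ref{s3} the constants $N$ depend only on $d,\delta,p$, unless we say otherwise.

\section{The case of general diffusion type processes}\label{s2}

Fix $\vartheta=\vartheta(d,p)\in(1/2,1)$ so close to $1$ that the numbers
$$
p_{1}=\vartheta p,\quad q_{1}=\vartheta q,\quad p_{0}=\vartheta^{2}p,\quad q_{0}=p_{0}/(p_{0}-d)
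$$
satisfy
\begin{equation}\label{theta}
p_{0}>d+1,\qquad q_{1}>q_{0}\vee2,\qquad \frac1\vartheta<1+\frac{1}{p\vee q}.
\end{equation}
This is possible because $q>2$ and $q_{0}\to q/2$ as $\vartheta\uparrow1$. Note that $d/p_{0}+1/q_{0}=1$ and $q_{0}<d+1<p_{0}<p_{1}$.

Let $h\geq0$ be a Borel function on $\bR^{d+1}$. An {\em $h$-process\/} starting from $(t,x)$ is a process
$$
x_{s}=x+\int_{t}^{s}\sigma_{r}\,dw_{r}+\int_{t}^{s}b_{r}\,dr,\quad s\geq t,
$$
on a filtered probability space, where $\sigma_{r},b_{r}$ are progressively measurable, $\sigma_{r}\in\bS_{\delta}$, $b_{r}$ is locally integrable (a.s.), and $|b_{r}|\leq h(r,x_{r})$. In that case $\rho^{-1}x_{\rho^{2}s}$ is a process of the same kind with $\rho h(\rho^{2}t,\rho x)$ in place of $h$. By passing to regular conditional distributions at a stopping time, one gets a conditional version of each estimate below. We use these versions without comment.

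The first estimate in the next lemma is a special case of Theorem 4.3 of \cite{Kr20a}. The second follows by taking $f=hI_{Q}$ in the first, after stopping the process so as to make $B$ finite.

\begin{lemma}\label{lK}
Let $x_{s}$ be an $h$-process starting at time $t$, let $\tau\in[t,t+T]$ be a stopping time, and set $B=E\int_{t}^{\tau}|b_{s}|\,ds$. If $d+1\leq p'<\infty$ and $d/p'+1/q'=1$, then for Borel $f\geq0$
\begin{equation}\label{K}
E\int_{t}^{\tau}f(s,x_{s})\,ds\leq N(d,\delta)(\sqrt T+B)^{d/p'}\|f\|_{p',q'} .
\end{equation}
If $\tau\leq\tau_{Q}$, then
\begin{equation}\label{B}
B\leq NT^{d/(2p_{0})}\|h\|_{p_{0},q_{0};Q}+N\|h\|_{p_{0},q_{0};Q}^{q_{0}} .
\end{equation}
\end{lemma}

Set
$$
[h]_{r}(z)=r^{-1/q_{0}}\|h\|_{p_{0},q_{0};\Pi_{r}(z)},\qquad \hat h(z)=\sup_{r>0}r^{-1}[h]_{r}(z).
$$
The first quantity is invariant under the above dilations. The second is a maximal function, since $1+1/q_{0}=d/p_{0}+2/q_{0}$. In terms of the Hardy--Littlewood operators in $t$ and in $x$,
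$$
\hat h^{q_{0}}\leq N\cM_{t}\big[(\cM_{x}h^{p_{0}})^{q_{0}/p_{0}}\big].
$$
By the Fefferman--Stein vector-valued inequality $\cM_{t}$ is bounded in $L_{p_{1}/q_{0},q_{1}/q_{0}}$, and $\cM_{x}$ is bounded in $L_{p_{1}/p_{0}}(\bR^{d})$. Hence
\begin{equation}\label{max}
\|\hat h\|_{p_{1},q_{1}}\leq N\|h\|_{p_{1},q_{1}} .
\end{equation}

\begin{lemma}\label{lstep}
There are $\varepsilon,\xi\in(0,1)$, depending only on $d,\delta,p$, with the following property. Let $x,y'\in\bar B_{r}(y)$ and $[h]_{2r}(t,y)\leq\varepsilon$. Then, with probability at least $\xi$, an $h$-process starting from $(t,x)$ stays in $B_{2r}(y)$ up to time $t+r^{2}/2$ and at that time is in $\bar B_{r/2}(y')$.
\end{lemma}

Proof. We may take $r=1$ and $(t,y)=0$. Let $e=2(y'-x)$. By the support theorem (Section I.8 of \cite{Ba}), for some $\xi=\xi(d,\delta)>0$,
$$
P\Big(\sup_{s\leq1/2}\Big|\int_{0}^{s}\sigma_{r}\,dw_{r}-se\Big|\leq1/4\Big)\geq2\xi .
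$$
Let $\tau$ be the exit time from $C_{1/2,2}$. By \eqref{B}, the probability that $\int_{0}^{\tau}|b_{s}|\,ds>1/4$ is at most $N\varepsilon$, which is less than $\xi$ for small $\varepsilon$. So, with probability at least $\xi$, we have $|x_{s}-x-se|\leq1/2$ for all $s\leq\tau$. Since $|x+se|\leq1$ for $s\leq 1/2$, on this event $\tau=1/2$ and $|x_{1/2}-y'|\leq1/2$. The lemma is proved.

Here is our basic estimate. No smallness of $h$ is assumed in it.

\begin{theorem}\label{ttube}
Let $0<\rho^{2}\leq T$, let $\gamma:[0,T]\to\bR^{d}$ be absolutely continuous, and let $x_{t}$ be an $h$-process starting from $(0,\gamma_{0})$. Then
\begin{equation}\label{tube}
P\big(\sup_{t\leq T}|x_{t}-\gamma_{t}|\leq3\rho\big)\geq
\exp\Big(-N\int_{0}^{T}\big(\rho^{-2}+|\dot\gamma_{t}|^{2}+\hat h^{2}(t,\gamma_{t})\big)\,dt\Big).
\end{equation}
\end{theorem}

Proof. Denote the integral in \eqref{tube} by $S$ and assume that it is finite. Extend $\gamma$ continuously by constants outside $[0,T]$, and let
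$$
M(t)=\hat h(t,\gamma_{t})+(\cM_{t}|\dot\gamma|)(t).
$$
Then $\int_{0}^{T}M^{2}\,dt\leq NS$. With $\varepsilon$ from Lemma \ref{lstep}, call a pair $(t,r)$ {\em good\/} if
\begin{equation}\label{good}
\int_{t-r^{2}}^{t+r^{2}}|\dot\gamma_{s}|\,ds\leq r,\qquad [h]_{2r}(t,\gamma_{t})\leq\varepsilon,
\end{equation}
and {\em bad\/} otherwise. If $(t,r)$ is bad, then, with $\nu=\varepsilon/5$,
\begin{equation}\label{bad}
M(s)\geq\nu/r\quad\text{for}\quad|s-t|\leq r^{2}.
\end{equation}
Indeed, if the first inequality in \eqref{good} fails, then $M(s)\geq1/(4r)$. If it holds, then $\Pi_{2r}(t,\gamma_{t})\subset\Pi_{3r}(s,\gamma_{s})$, and the failure of the second one gives $[h]_{3r}(s,\gamma_{s})\geq2\varepsilon/3$.

{\em Step 1}. We construct a function $f:[0,T]\to(0,\rho^{2}]$ with Lipschitz constant at most one such that all pairs $(t,\sqrt{f(t)})$ are good and
\begin{equation}\label{len}
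\int_{0}^{T}\frac{dt}{f(t)}\leq NS .
\end{equation}
Start with $f_{0}\equiv\rho^{2}$. Given $f_{n}$, stop if all pairs $(t,\sqrt{f_{n}(t)})$ are good. Otherwise take $t_{n}\in[0,T]$ for which the pair is bad, put $l_{n}=f_{n}(t_{n})$, and set
$$
f_{n+1}(t)=f_{n}(t)\wedge\big(l_{n}/2+|t-t_{n}|\big).
$$
All $f_{n}$ are positive and have Lipschitz constant at most one. In particular, $f_{n}(t)\leq l_{n}+|t-t_{n}|$, so that
\begin{equation}\label{incr}
\int_{0}^{T}\Big(\frac1{f_{n+1}}-\frac1{f_{n}}\Big)dt\leq
\int_{\bR}\Big(\frac{1}{l_{n}/2+|s|}-\frac1{l_{n}+|s|}\Big)ds=2\ln2 .
\end{equation}

To count the steps, consider the rectangles
$$
\Delta_{n}=\{(t,l):t\in[0,T],\ |t-t_{n}|\leq l_{n}/8,\ 5l_{n}/8<l<7l_{n}/8\}.
$$
On $\Delta_{n}$ we have $f_{n+1}(t)<l<f_{n}(t)$, so these rectangles are disjoint. Since $l_{n}\leq T$, each of them has measure at least $1/32$ with respect to $l^{-2}\,dl\,dt$. By \eqref{bad} they all lie in the set $\{t\in[0,T],\ lM^{2}(t)\geq\nu^{2}/2\}$, whose measure is $2\nu^{-2}\int_{0}^{T}M^{2}\,dt$. Therefore the construction stops after at most $NS$ steps. By \eqref{incr} the last function satisfies \eqref{len}.

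{\em Step 2}. Let $s_{0}=0$ and, as long as $s_{i}<T$, let $r_{i}^{2}=f(s_{i})$ and $s_{i+1}=s_{i}+r_{i}^{2}/2$. Let $k$ be the first index with $s_{k}\geq T$. For $i\leq k-2$ we have $r_{i}^{2}/2\leq f\leq3r_{i}^{2}/2$ on $[s_{i},s_{i+1}]$. Hence $r_{i+1}\geq r_{i}/2$, and the integral of $1/f$ over this interval is at least $1/3$. Since $S\geq1$, it follows that $k\leq NS$.

By \eqref{good}, $|\gamma_{s}-\gamma_{s_{i}}|\leq r_{i}$ on $[s_{i},s_{i+1}]$. Apply Lemma \ref{lstep} with $y=\gamma_{s_{i}}$ and $y'=\gamma_{s_{i+1}}$. On the event $|x_{s_{i}}-\gamma_{s_{i}}|\leq r_{i}$, the conditional probability given $\cF_{s_{i}}$ that
$$
\sup_{[s_{i},s_{i+1}]}|x_{s}-\gamma_{s}|\leq3r_{i}\quad\text{and}\quad|x_{s_{i+1}}-\gamma_{s_{i+1}}|\leq r_{i}/2
$$
is at least $\xi$. So the probability in \eqref{tube} is at least $\xi^{k}$. The theorem is proved.

\begin{remark}
Step 1 is needed because smallness of $[h]_{r}$ is not inherited by smaller cylinders. It is a continuous analogue of the bound on the cost of grading an adaptive mesh in \cite{BDD}.
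\end{remark}

\section{Green's measures and caloric functions}\label{s3}

We first show that the Krylov--Safonov lower bound for the time spent in a set survives a drift that is small at just one scale.

\begin{lemma}\label{locc}
For $\kappa\in(0,1)$ there are $\varepsilon,\xi>0$, depending only on $d,\delta,p,\kappa$, with the following property. Let $[h]_{2\rho}(0)\leq\varepsilon$ and $|x|\leq\rho/2$, and let $\Gamma$ be a Borel set with $|\Gamma\cap C_{\rho}(\rho^{2},0)|\geq\kappa|C_{\rho}|$. Then for any $h$-process starting from $(0,x)$
$$
E\int_{0}^{\tau}I_{\Gamma}(s,x_{s})\,ds\geq\xi\rho^{2},
$$
where $\tau$ is the exit time from $C_{2\rho^{2},\rho}$.
\end{lemma}

Proof. We may take $\rho=1$. By \cite{DKL}, the Bellman equation
$$
\partial_{t}v+\inf_{a\in\bS_{\delta^{2}}}\tfrac12a^{ij}D_{ij}v=-I_{\Gamma}\quad\text{in }C_{2,1},
$$
with zero data for $t=2$ and for $|x|=1$, has a solution whose norm in $W^{1,2}_{d+3}(C_{2,1})$ is at most $N(d,\delta)$. By embedding, $|Dv|\leq N$.

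The function $v$ also solves a linear equation $\cL v=-I_{\Gamma}$, where $\cL=\partial_{t}+\frac12a^{ij}D_{ij}$ and $a$ is Borel and $\bS_{\delta^{2}}$-valued. In particular, $v\geq0$. We use the following form of the Krylov--Safonov estimate (see \cite{Kr12} or Chapter 9 of \cite{Kr18}). If $v\in W^{1,2}_{d+1}(C_{2,1})$, $v\geq0$, $\cL v\leq0$, and $\cL v\leq-1$ on a subset of $C_{1}(1,0)$ of measure at least $\kappa|C_{1}|$, then $v(0,x)\geq2\xi$ for $|x|\leq1/2$, where $\xi=\xi(d,\delta,\kappa)>0$.

Lemma \ref{lK} and approximation by smooth functions allow us to apply It\^o's formula to $v(s,x_{s})$. Since $\sigma_{s}^{2}\in\bS_{\delta^{2}}$, we get
$$
2\xi\leq v(0,x)\leq E\int_{0}^{\tau}I_{\Gamma}(s,x_{s})\,ds+NE\int_{0}^{\tau}|b_{s}|\,ds .
$$
By \eqref{B} the last term is less than $\xi$ if $\varepsilon$ is small. The lemma is proved.

In the next theorem the cylinders $Q_{K}=[0,K)\times B_{K}$ have equal height and radius, and the drift is of order one on the average. After dividing $t$ and $x$ by $K$, it becomes a large deviation lower bound for small noise. The first power of $K$ in the exponent is what leads to the exact test \eqref{W}.

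\begin{theorem}\label{tkey}
Let $K\geq1$ and
\begin{equation}\label{hyp}
\|h\|_{p_{1},q_{1};Q_{7K}}\leq N_{0}K^{d/p_{1}+1/q_{1}} .
\end{equation}
Let $\Gamma$ be a Borel subset of $[4K,5K)\times B_{K}$ occupying at least half of its measure. Then for any $h$-process starting from $(t,x)\in Q_{K}$
\begin{equation}\label{key}
E\int_{t}^{\tau}I_{\Gamma}(s,x_{s})\,ds\geq e^{-NK},
\end{equation}
where $\tau=\tau_{Q_{7K}}$ and $N=N(d,\delta,p,N_{0})$.
\end{theorem}

Proof. Replacing $b_{s}$ by zero after time $\tau$, we may assume that $h=0$ outside $Q_{7K}$. Set $g(z)=\hat h(Kz)$. By \eqref{max}, $\|g\|_{p_{1},q_{1}}\leq N$. By \eqref{theta} we can fix $\mu\in(1/2,1)$ so that
\begin{equation}\label{alpha}
\alpha:=\frac{2\mu d}{p_{1}}+\frac2{q_{1}}<1+\frac1{p\vee q}.
\end{equation}
Let $\Sigma=[3,5]\times B_{2}$. For $z_{0}=(t_{0},x_{0})\in\bar Q_{2}$ and $\zeta=(s,y)\in\Sigma$, we join $z_{0}$ to $\zeta$ by the curve
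$$
\pi_{v}\zeta=\big(t_{0}+v(s-t_{0}),\ x_{0}+v^{\mu}(y-x_{0})\big),\quad v\in[0,1],
$$
and we set
$$
J(z_{0})=\int_{\Sigma}\int_{0}^{1}g^{2}(\pi_{v}\zeta)\,dv\,d\zeta .
$$
This quantity may be infinite at the starting point. We therefore look for a surface that the process has to reach and on which $J$ is bounded.

{\em Step 1}. We claim that there is $R\in(1,2)$ such that $J(z_{0})\leq N$ whenever $t_{0}=R$ or $|x_{0}|=R$.

The set $\pi_{v}\Sigma$ is a cylinder of height $2v$ and radius $2v^{\mu}$, on which $|t-t_{0}|\leq5v$ and $|x-x_{0}|\leq4\sqrt v$. Since $p_{1},q_{1}>2$, H\"older's inequality gives
$$
\int_{\Sigma}g^{2}(\pi_{v}\zeta)\,d\zeta\leq Nv^{-\alpha}\|g\|^{2}_{p_{1},q_{1};\pi_{v}\Sigma}.
$$
So, if $t_{0}=R$ or $|x_{0}|=R$, then
\begin{equation}\label{JR}
J(z_{0})\leq N\int_{0}^{1}v^{-\alpha}\Big(\|gI_{|t-R|\leq5v}\|^{2}_{p_{1},q_{1}}+\|gI_{||x|-R|\leq4\sqrt v}\|^{2}_{p_{1},q_{1}}\Big)dv .
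\end{equation}
By Fubini's theorem
$$
\int_{1}^{2}\|gI_{|t-R|\leq5v}\|^{q_{1}}_{p_{1},q_{1}}\,dR\leq Nv,\qquad
\int_{1}^{2}\|g(t,\cdot)I_{||x|-R|\leq l}\|_{p_{1}}^{p_{1}}\,dR\leq2l\|g(t,\cdot)\|_{p_{1}}^{p_{1}} .
$$
The second inequality implies
$$
\int_{1}^{2}\|g(t,\cdot)I_{||x|-R|\leq l}\|_{p_{1}}^{q_{1}}\,dR\leq(2l)^{q_{1}/(p_{1}\vee q_{1})}\|g(t,\cdot)\|_{p_{1}}^{q_{1}} .
$$
For $q_{1}\leq p_{1}$ this is Jensen's inequality. For $q_{1}>p_{1}$ one bounds the extra $q_{1}-p_{1}$ powers of the norm by dropping the indicator. We integrate in $t$ and use again that $q_{1}>2$. We find that the integral over $R\in(1,2)$ of the expression in parentheses in \eqref{JR} is at most $Nv^{1/(p\vee q)}$. By \eqref{alpha}, the right-hand side of \eqref{JR} has mean value over $R\in(1,2)$ at most $N$. This proves the claim.

The process leaves $Q_{KR}$ before time $\tau$, at a point $Kz_{0}$ with $J(z_{0})\leq N$. By conditioning at that moment, we see that it suffices to prove \eqref{key} for processes starting from such a point.

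{\em Step 2}. Let $\kappa=2^{-d-3}$, and let $\rho\in(0,1/2]$ be a number to be chosen below. For any $e\in C_{\rho}(\rho^{2},0)$ we have $\Gamma-e\subset K\Sigma$. Hence the mean value over $\zeta\in\Sigma$ of
$$
\omega(\zeta)=\big|\Gamma\cap\big(K\zeta+C_{\rho}(\rho^{2},0)\big)\big|\big/|C_{\rho}|
$$
equals $|\Gamma|/|K\Sigma|\geq2\kappa$. Since $\omega\leq1$, we have $\omega\geq\kappa$ on a set of measure at least $\kappa|\Sigma|$. By Chebyshev's inequality this set contains a point $\zeta=(s,y)$ such that
$$
g(\zeta)+\int_{0}^{1}g^{2}(\pi_{v}\zeta)\,dv\leq N_{1},
$$
where $N_{1}=N_{1}(d,\delta,p,N_{0})$ does not depend on $\rho$. We now fix $\rho$ so that $2\rho N_{1}\leq\varepsilon$, with $\varepsilon$ from Lemma \ref{locc}. Then $[h]_{2\rho}(K\zeta)\leq2\rho g(\zeta)\leq\varepsilon$.

The curve $v\to K\pi_{v}\zeta$ is the graph of a function $\gamma$ on a time interval of length between $K$ and $5K$. We have $|\gamma|\leq2K$ and, since $\mu>1/2$,
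$$
\int|\dot\gamma_{t}|^{2}\,dt=K\,\frac{|y-x_{0}|^{2}}{s-t_{0}}\,\frac{\mu^{2}}{2\mu-1}\leq NK,\qquad
\int\hat h^{2}(t,\gamma_{t})\,dt\leq5N_{1}K .
$$
Apply Theorem \ref{ttube} with $\rho/6$ in place of $\rho$. With probability at least $e^{-NK}$, the process stays in $Q_{7K}$ until time $Ks$ and is then in $\bar B_{\rho/2}(Ky)$. Since $C_{2\rho^{2},\rho}(K\zeta)\subset Q_{7K}$, Lemma \ref{locc} shows that the left-hand side of \eqref{key} is at least $\xi\rho^{2}e^{-NK}$. The theorem is proved.

\begin{remark}
Averaging over a family of curves is used in a similar way for Hamilton--Jacobi equations in \cite{CS}. The selection of a good slice is familiar from the theory of divergence-free drifts; see \cite{AD}.
\end{remark}

We call a bounded Borel function $u$ on an open set $D\subset\bR^{d+1}$ {\em $h$-caloric\/} if, for every cylinder $C=C_{T,R}(z')$ with $\bar C\subset D$ and every $(t,x)\in C$, there is an $h$-process starting from $(t,x)$ such that
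$$
u(t,x)=Eu(s\wedge\tau_{C},x_{s\wedge\tau_{C}})\quad\text{for all }s\geq t.
$$
With $h=|b|$ this covers the caloric functions of any strong Markov process whose trajectories solve \eqref{sde}, for any Borel $\bS_{\delta}$-valued $\sigma$.

The distance from $h$ to the critical space $L_{p,q}$ will be measured by the nondecreasing function
\begin{equation}\label{A}
A_{h}(\lambda)=\inf\big\{\|h'\|_{p,q}^{q}:\ h=h'+h'',\ \ h',h''\geq0,\ \ \|h''\|_{p_{1},q_{1}}\leq1/\lambda\big\}.
\end{equation}

\begin{theorem}\label{tosc}
Let $r\in(0,1/2]$ and let $u$ be $h$-caloric in a neighborhood of $\bar C_{\sqrt r}(z)$. Then
\begin{equation}\label{osc}
\osc_{C_{r}(z)}u\leq N\,r^{\exp(-NK)}\osc_{C_{\sqrt r}(z)}u,\quad\text{where}\quad
K=1+\Big(\frac{A_{h}(1/r)}{|\ln r|}\Big)^{1/(q-1)} .
\end{equation}
\end{theorem}

Proof. First suppose that \eqref{hyp} holds and $u$ is $h$-caloric in a neighborhood of $\bar Q_{8K}$. We claim that
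\begin{equation}\label{one}
\osc_{Q_{K}}u\leq(1-e^{-NK})\osc_{Q_{8K}}u .
\end{equation}
We may assume that the infimum and the supremum of $u$ over $Q_{8K}$ are $0$ and $1$. Replacing $u$ by $1-u$ if necessary, we may also assume that $u\geq1/2$ on a set $\Gamma$ as in Theorem \ref{tkey}. For $(t,x)\in Q_{K}$, $s\in[4K,5K]$, and $\tau=\tau_{Q_{7K}}$, we have
$$
2u(t,x)\geq P\big(s<\tau,\ (s,x_{s})\in\Gamma\big).
$$
Integrating in $s$ and using \eqref{key}, we get $2Ku(t,x)\geq e^{-NK}$. This yields \eqref{one}.

Now let $z=0$ and let $k$ be the integer part of $\log_{8}(1/r)$. If $k$ is less than an absolute constant or $K\geq k$, then $e^{-K}|\ln r|$ is bounded and \eqref{osc} is trivial. So we assume that $k$ is large and $K\leq k$. Write $h=h'+h''$ with $\|h''\|_{p_{1},q_{1}}\leq r$ and $\|h'\|^{q}_{p,q}\leq NkK^{q-1}$, and set $H(t)=K^{-d/p}\|h'(t,\cdot)\|_{p}$. Since $qd/p=q-2$, we have $\int H^{q}\,dt\leq NkK$.

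For $j\geq0$ let $h_{j}(t,x)=8^{-j}h(64^{-j}t,8^{-j}x)$, and define $h'_{j},h''_{j}$ in the same way. By \eqref{1.1},
$$
H_{j}(t):=K^{-d/p}\|h'_{j}(t,\cdot)\|_{p}=64^{-j/q}H(64^{-j}t).
$$
Let $\beta_{j}=\int H_{j}^{q_{1}}I_{H_{j}>1}\,dt$. Then
$$
\sum_{j}\beta_{j}=\int H^{q_{1}}\sum_{j:\,64^{j}<H^{q}}64^{j(1-\vartheta)}\,dt\leq N\int H^{q}\,dt\leq NkK .
$$
Hence $\beta_{j}\leq NK$ for at least $k/8$ integers $j\in[3k/4,k]$. For these $j$, H\"older's inequality in $x$ gives
$$
\|h'_{j}\|_{p_{1},q_{1};Q_{7K}}\leq NK^{d/p_{1}}(7K+\beta_{j})^{1/q_{1}}\leq NK^{d/p_{1}+1/q_{1}} .
$$
Also $\|h''_{j}\|_{p_{1},q_{1}}\leq8^{j(1/\vartheta-1)}r\leq1$. So $h_{j}$ satisfies \eqref{hyp} with $N_{0}=N_{0}(d,\delta,p)$.

Consider the nested cylinders $C^{j}=C_{64^{-j}K,\,8^{-j}K}$. We have $C_{r}\subset C^{k}$. Since $K\leq k$ and $k$ is large, $C^{j-1}\subset C_{\sqrt r}$ for $j\geq3k/4$. For each of the above $j$, the rescaled estimate \eqref{one} shows that the oscillation of $u$ over $C^{j}$ is at most $1-e^{-NK}$ times its oscillation over $C^{j-1}$. Thus
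$$
\osc_{C_{r}}u\leq\exp(-ke^{-NK}/8)\osc_{C_{\sqrt r}}u,
$$
and \eqref{osc} follows. The theorem is proved.

With $N$ from \eqref{osc}, define $\varepsilon_{0}=\varepsilon_{0}(d,\delta,p)$ by $N(4\varepsilon_{0})^{1/(q-1)}=1/4$.

\begin{assumption}\label{aW}
We have
$$
\liminf_{\lambda\to\infty}\frac{A_{h}(\lambda)}{\ln\lambda\,(\ln\ln\lambda)^{q-1}}<\varepsilon_{0}.
$$
\end{assumption}

\begin{corollary}\label{ccont}
(a) Under Assumption \ref{aW} there are arbitrarily large $\lambda$ such that, with $\ell=\ln\lambda$ and $r=\lambda^{-1/4}$, we have $A_{h}(\lambda)<\ell^{2}$ and
\begin{equation}\label{mod}
\osc_{C_{r}(z)}u\leq Ne^{-\sqrt\ell}\osc_{C_{\sqrt r}(z)}u
\end{equation}
for all $z,u$ as in Theorem \ref{tosc}. In particular, all $h$-caloric functions are continuous.

(b) If $A_{h}(\lambda)=O(\ln\lambda)$ as $\lambda\to\infty$, then all $h$-caloric functions are locally H\"older continuous.
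\end{corollary}

Indeed, if $A_{h}(\lambda)\leq\varepsilon_{0}\ell(\ln\ell)^{q-1}$, then $A_{h}(1/r)\leq A_{h}(\lambda)$ implies that $NK\leq N+(\ln\ell)/4$ in \eqref{osc}. Hence $e^{-NK}|\ln r|\geq e^{-N}\ell^{3/4}/4\geq\sqrt\ell$ for large $\ell$. Continuity follows because $C_{r}(t-r^{2}/2,x)$ is a neighborhood of $(t,x)$. In case (b), $K$ stays bounded as $r\downarrow0$.

\section{Weak uniqueness of diffusion processes}\label{s4}

We return to equation \eqref{sde} and write $A=A_{|b|}$. Since $b$ has bounded support, the finiteness of $A(\lambda)$ for one $\lambda$ implies that $b\in L_{p_{1},q_{1}}\cap L_{p_{0},q_{0}}$. By Theorem 6.1 of \cite{Kr20a}, for $b\in L_{p_{0},q_{0}}$ there is a strong Markov process $X$ on $\bR^{d+1}$ whose trajectories under $P_{t,x}$ solve \eqref{sde}. For bounded Borel $f$, the function $E_{t,x}f(x_{T})$ is $|b|$-caloric in $\{t<T\}$.

We write $\sigma\in VMO_{x}$ if
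$$
\lim_{r\downarrow0}\sup_{t,x}\,r^{-2-2d}\int_{t}^{t+r^{2}}\!\!\int_{B_{r}(x)}\int_{B_{r}(x)}|\sigma(s,y)-\sigma(s,y')|\,dy\,dy'ds=0 .
$$

\begin{theorem}\label{tweak}
Let $\sigma\in VMO_{x}$ and let $h=|b|$ satisfy Assumption \ref{aW}. Then, for every $(t,x)$, every solution of \eqref{sde} has the distribution $P_{t,x}$. The process $X$ is strong Feller.
\end{theorem}

The idea is to cut the time interval into pieces on which the main part of $b$ is a small perturbation. Gradient bounds deteriorate exponentially in the number of pieces, so we do not carry them from one piece to the next. We mollify at each junction instead, and pay for this with \eqref{mod}.

Fix $T>0$. In this section the constants $N$ may also depend on $T,\sigma,b$, but not on $\lambda$ or on the solution considered. By Lemma \ref{lK} and H\"older's inequality in $t$, any solution starting from $(t,x)$, $t\in[0,T]$, satisfies
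\begin{equation}\label{K2}
E\int_{t}^{T}|f(s,x_{s})|\,ds\leq N\|f\|_{p',q'}\quad\text{if}\quad p_{0}\leq p'<\infty,\ \ q'\geq q_{0}.
\end{equation}
Applying this to $|b|I_{(t,s)}$ we get, with $\chi=(1/q_{0}-1/q_{1})\wedge(1/2)$,
\begin{equation}\label{mom}
E|x_{s}-x|\leq N(s-t)^{\chi},\quad t\leq s\leq T .
\end{equation}

Fix an integer $m=m(d,p)\geq2$ so large that
\begin{equation}\label{m}
\frac1{p_{1}}+\frac1m\leq\frac1{p_{0}},\qquad\frac1{q_{1}}+\frac1m\leq\frac1{q_{0}},
\end{equation}
and define $p_{2}>p_{0}$, $q_{2}>q_{0}$ by $1/p_{2}=1/p+1/m$, $1/q_{2}=1/q+1/m$.

\begin{lemma}\label{lloc}
There is $\varepsilon_{1}=\varepsilon_{1}(d,p,\sigma,T)>0$ with the following property. Let $b=b'+b''$ with $|b'|,|b''|\leq|b|$, let $0\leq S<S'\leq T$, and let $\|b'I_{(S,S')}\|_{p,q}\leq\varepsilon_{1}$. Then for any $g\in C_{0}^{\infty}(\bR^{d})$ and any two solutions $x_{s},y_{s}$ starting from the same point $(S,x)$
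$$
|Eg(x_{S'})-Eg(y_{S'})|\leq N\|b''\|_{p_{1},q_{1}}\big(\|D^{2}g\|_{p_{2}}+\|Dg\|_{m}\big).
$$
\end{lemma}

Proof. Let $W$ be the space of functions in $W^{1,2}_{p_{2},q_{2}}((0,T)\times\bR^{d})$ that vanish for $t=T$. Let $a=\sigma^{2}$ and $\cL=\partial_{t}+\frac12a^{ij}D_{ij}$. Since $a\in VMO_{x}$, the operator $\cL$ is an isomorphism of $W$ onto $L_{p_{2},q_{2}}((0,T)\times\bR^{d})$; see \cite{DK}. Furthermore,
\begin{equation}\label{emb}
\sup|v|+\|Dv\|_{m,m}\leq N\|v\|_{W}.
\end{equation}
The bound for $\sup|v|$ holds because $d/p_{2}+2/q_{2}<2$. For the gradient, the heat kernel representation and Young's inequality give
$$
\|Dv(t,\cdot)\|_{m}\leq N\int_{t}^{T}(s-t)^{1/q-1}\|(\partial_{t}+\Delta)v(s,\cdot)\|_{p_{2}}\,ds,
$$
and the Hardy--Littlewood--Sobolev inequality applies.

Let $c=b'I_{(S,S')}$. By \eqref{emb}, $\|c^{i}D_{i}v\|_{p_{2},q_{2}}\leq N(d,p,T)\varepsilon_{1}\|v\|_{W}$. So for small $\varepsilon_{1}$ there is $v\in W$ such that
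$$
\cL v+c^{i}D_{i}v=-I_{(S,S')}\cL g-c^{i}D_{i}g,\qquad\|v\|_{W}\leq N\big(\|D^{2}g\|_{p_{2}}+\|Dg\|_{m}\big).
$$
By uniqueness, $v=0$ for $t\geq S'$. Approximate $v$ in $W$ by smooth functions with bounded support and apply It\^o's formula. By \eqref{m} and \eqref{emb}, the map $v\to b^{i}D_{i}v$ is continuous from $W$ to $L_{p_{0},q_{0}}$. Hence \eqref{K2} allows us to pass to the limit, and we obtain
$$
Eg(x_{S'})-g(x)-v(S,x)=E\int_{S}^{S'}b''^{\,i}D_{i}(g+v)(s,x_{s})\,ds .
$$
By \eqref{K2} and \eqref{m}, the absolute value of the right-hand side is at most $N\|b''\|_{p_{1},q_{1}}(\|Dg\|_{m}+\|Dv\|_{m,m})$. The same is true for $y_{s}$. The lemma is proved.

{\bf Proof of Theorem \ref{tweak}}. The strong Feller property follows from Corollary \ref{ccont}. Take $f\in C_{0}^{\infty}(\bR^{d})$ with $|f|\leq1$, allow $N$ to depend on $f$, and set $u(t,x)=E_{t,x}f(x_{T})$. Take large $\lambda$ and the corresponding $\ell,r$ from Corollary \ref{ccont}. Then
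\begin{equation}\label{umod}
|u(t,x)-u(t,y)|\leq Ne^{-\sqrt\ell}\quad\text{for}\quad t\in[0,T],\ \ |x-y|<r .
\end{equation}
For $t+r<T$ this follows from \eqref{mod}. For $t+r\geq T$ it follows from \eqref{mom}, which gives $|u(t,\cdot)-f|\leq Nr^{\chi}=Ne^{-\chi\ell/4}$.

Write $b=b'+b''$ with $|b'|,|b''|\leq|b|$, $\|b'\|_{p,q}^{q}\leq\ell^{2}$, and $\|b''\|_{p_{1},q_{1}}\leq1/\lambda=r^{4}$. There are points $0=t_{0}<\dots<t_{n}=T$, with $n\leq N\ell^{2}$, such that $\|b'I_{(t_{i},t_{i+1})}\|_{p,q}\leq\varepsilon_{1}$ for all $i$.

Fix $i$. Mollify $u(t_{i+1},\cdot)$ at scale $r$, and multiply the result by a standard cutoff equal to one on $B_{1/r}$ and to zero outside $B_{2/r}$. By \eqref{umod}, and since $m>p_{2}>d$, the resulting function $g$ satisfies
$$
|g(x)-u(t_{i+1},x)|\leq Ne^{-\sqrt\ell}+r|x|,\qquad\|D^{2}g\|_{p_{2}}+\|Dg\|_{m}\leq Nr^{-3}.
$$
Let $y_{s}$ be any solution starting from $(t_{i},x)$. We compare it with $X$, for which $E_{t_{i},x}u(t_{i+1},x_{t_{i+1}})=u(t_{i},x)$. Lemma \ref{lloc} and \eqref{mom} yield
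$$
|Eu(t_{i+1},y_{t_{i+1}})-u(t_{i},x)|\leq Ne^{-\sqrt\ell}+Nr(1+|x|)\leq N(1+|x|)e^{-\sqrt\ell}.
$$

Now let $x_{s}$ be any solution starting from $(0,x)$. We apply the last estimate conditionally at each $t_{i}$ and sum over $i$. This gives
$$
|Ef(x_{T})-u(0,x)|\leq N(1+|x|)\,\ell^{2}e^{-\sqrt\ell}.
$$
Since $\ell$ can be arbitrarily large, $Ef(x_{T})=u(0,x)$. The starting time plays no role here, so by conditioning $E(f(x_{T})\mid\cF_{s})=u(s,x_{s})$ for every solution and all $s\le T$ after its starting time. Thus every solution is a Markov process with the transition function of $X$. The theorem is proved.

\section{Strong solutions}\label{s5}

In this section $\sigma$ is the unit matrix.

\begin{theorem}\label{tstrong}
There is $\varepsilon_{2}=\varepsilon_{2}(d,p)>0$ such that, if
$$
\liminf_{\lambda\to\infty}A(\lambda)/\ln\lambda<\varepsilon_{2},
$$
then, for every starting point, all solutions of \eqref{sde} are strong, and any two solutions driven by the same Wiener process coincide.
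\end{theorem}

Fix $T>0$ and take $m$ from \eqref{m}. For a vector field $c\in C_{0}^{\infty}(\bR^{d+1})$, let $\Phi_{t}(x)$ be the value at time $T$ of the solution of $dy_{s}=c(s,y_{s})\,ds+dw_{s}$, $y_{t}=x$. Set $F(t,x)=E|D\Phi_{t}(x)|$. We estimate $F$ through the parabolic system for the moments of $D\Phi$, a device taken from \cite{BFGM} and also used in \cite{LZ}.

\begin{lemma}\label{lflow}
There is $N_{2}=N_{2}(d,p)$ such that for any $R>0$
$$
\|F\|_{m,m;C_{T,R}}\leq N(d,p,T,R)\exp\big(N_{2}\|c\|_{p,q}^{q}\big).
$$
\end{lemma}

Proof. The matrix $U(t,x)=E(D\Phi_{t}(x))^{*}D\Phi_{t}(x)$ is smooth and bounded, with bounded derivatives. It equals the unit matrix for $t=T$, and $F^{2}\leq N|U|$, where $|U|$ is the Hilbert--Schmidt norm. Kolmogorov's equation for the pair formed by $y_{s}$ and its derivative in $x$ reads
$$
\partial_{t}U+\tfrac12\Delta U+c^{i}D_{i}U+(Dc)^{*}U+U\,Dc=0 .
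$$
Let $\eta(x)=\exp(-\sqrt{1+|x|^{2}})$, so that $|D\eta|\leq\eta$, and set
$$
v=\eta|U|^{m},\qquad J=\int\eta^{2}|U|^{2m-2}|DU|^{2}\,dx .
$$
Take the scalar product of the equation with $\eta^{2}|U|^{2m-2}U$ and integrate in $x$. We integrate by parts in the terms containing $\Delta U$ and $Dc$, and get
$$
-\frac1{2m}\frac d{dt}\|v\|_{2}^{2}+\frac J2\leq N\int\eta^{2}(1+|c|)\big(|U|^{2m-1}|DU|+|U|^{2m}\big)\,dx
\leq\frac J4+N\int(1+|c|^{2})v^{2}\,dx .
$$
We also have $\|Dv\|_{2}^{2}\leq2\|v\|_{2}^{2}+2m^{2}J$. By the H\"older, Gagliardo--Nirenberg, and Young inequalities, for any $\varepsilon>0$,
$$
\int|c|^{2}v^{2}\,dx\leq N\|c\|_{p}^{2}\|v\|_{2}^{2-2d/p}\|Dv\|_{2}^{2d/p}\leq\varepsilon\|Dv\|_{2}^{2}+N(\varepsilon)\|c\|_{p}^{q}\|v\|_{2}^{2}.
$$
Choosing $\varepsilon$ small, we find that $-(d/dt)\|v\|_{2}^{2}\leq N(d,p)(1+\|c(t,\cdot)\|_{p}^{q})\|v\|_{2}^{2}$. It only remains to use Gronwall's inequality. The lemma is proved.

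{\bf Proof of Theorem \ref{tstrong}}. Let $\varepsilon_{2}=1/(2N_{2})$, and let $x_{s}$ be a solution starting from $(0,x)$. Take a large $\lambda$ with $A(\lambda)<\varepsilon_{2}\ln\lambda$. Split $b=b'+b''$ according to \eqref{A} and mollify $b'$. This produces $c\in C_{0}^{\infty}$, with support in a bounded set independent of $\lambda$, such that
$$
\|c\|_{p,q}^{q}\leq\varepsilon_{2}\ln\lambda,\qquad\|b-c\|_{p_{1},q_{1}}\leq2/\lambda .
$$
Subtracting $w$ turns the equation for $y_{s}$ into an ordinary differential equation, and $x_{s}-w_{s}$ is absolutely continuous. So the Alekseev--Gr\"obner formula applies to each trajectory:
$$
x_{T}-\Phi_{0}(x)=\int_{0}^{T}D\Phi_{t}(x_{t})\,(b-c)(t,x_{t})\,dt .
$$
The field $D\Phi_{t}(\cdot)$ is independent of $\cF_{t}$. By \eqref{K2}, \eqref{m}, and Lemma \ref{lflow},
$$
E|x_{T}-\Phi_{0}(x)|\leq E\int_{0}^{T}(F|b-c|)(t,x_{t})\,dt\leq N\lambda^{N_{2}\varepsilon_{2}-1}=N\lambda^{-1/2},
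$$
with $N$ independent of $\lambda$. Thus $x_{T}$ is the limit of a sequence of functionals of $w_{s}$, $s\leq T$, and this sequence does not depend on the solution. The theorem is proved.

\section{An application to Orlicz classes}\label{s6}

\begin{assumption}\label{aphi}
The function $\phi:[0,\infty)\to(0,\infty)$ is nonincreasing, and $s^{\eta}\phi(s)\to\infty$ as $s\to\infty$ for every $\eta>0$.
\end{assumption}

Let $H$ stand either for the function $\|b(t,\cdot)\|_{p}$ on $\bR$ or, if $p=q=d+2$, for the function $|b|$ on $\bR^{d+1}$. Fix one of these two meanings. Let $\frB$ be the set of Borel drifts with bounded support for which $\int H^{q}\phi(H)<\infty$. This is the class \eqref{M} or \eqref{I}, respectively.

\begin{theorem}\label{main}
Let Assumption \ref{aphi} hold.

(i) Condition \eqref{W} is equivalent to each of the following statements.

\quad(a) For all $b\in\frB$, all $\sigma\in VMO_{x}$, and all starting points, equation \eqref{sde} has a solution, which is unique in law.

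\quad(b) The same holds for unit $\sigma$.

\quad(c) For all $b\in\frB$, all $|b|$-caloric functions are continuous.

(ii) Condition \eqref{S} holds if and only if, for unit $\sigma$, all $b\in\frB$, and all starting points, equation \eqref{sde} has a strong solution and pathwise uniqueness holds.

(iii) Condition \eqref{H} holds if and only if, for all $b\in\frB$, all $|b|$-caloric functions are locally H\"older continuous.
\end{theorem}

Proof. The necessity of \eqref{W}, \eqref{S}, and \eqref{H} is shown in Examples \ref{e1}, \ref{e2}, and \ref{e3} below. To prove sufficiency, take $b\in\frB$ and set $G(s)=\int H^{q}I_{H\leq s}$. Then $\|bI_{H\leq s}\|_{p,q}^{q}=G(s)$. Let $2\eta=q-q_{1}$. Since $b$ has bounded support, Assumption \ref{aphi} gives, for large $s$,
$$
\|bI_{H>s}\|_{p_{1},q_{1}}^{q_{1}}\leq N\int H^{q_{1}}I_{H>s}\leq Ns^{-\eta}\int H^{q}\phi(H).
$$
Hence
\begin{equation}\label{AG}
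A(\lambda)\leq G(\lambda^{2q_{1}/\eta})\quad\text{for large }\lambda .
\end{equation}

Let $\kappa=q-1$ or $\kappa=0$, and suppose that $\int_{3}^{\infty}\phi(s)(\ln\ln s)^{\kappa}\,ds/s=\infty$. We claim that
\begin{equation}\label{liminf}
\liminf_{s\to\infty}\frac{G(s)}{\ln s\,(\ln\ln s)^{\kappa}}=0 .
\end{equation}
Otherwise there are $c,N>0$ such that $G\geq cG_{\kappa}-N$ on $[0,\infty)$, where $G_{\kappa}(s)=\int_{3}^{s\vee3}(\ln\ln r)^{\kappa}\,dr/r$. For $0<y<\phi(0)$ the set $\{\phi>y\}$ is an interval starting at zero. Its $dG$-measure is therefore at least $c$ times its $dG_{\kappa}$-measure minus $N$. Integrating in $y$, we get
$$
\int H^{q}\phi(H)=\int\phi\,dG\geq c\int\phi\,dG_{\kappa}-N\phi(0)=\infty,
$$
which is a contradiction.

By \eqref{AG}, relation \eqref{liminf} also holds with $A$ in place of $G$. For $\kappa=q-1$, Theorem \ref{tweak} and Corollary \ref{ccont} now give (a), (b), and (c). For $\kappa=0$, Theorem \ref{tstrong} and weak existence give the sufficiency in (ii). Finally, under \eqref{H} we have $G(s)\leq N/\phi(s)=O(\ln s)$, and Corollary \ref{ccont} (b) applies. The theorem is proved.

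\begin{corollary}\label{cweak}
Let $\sigma\in VMO_{x}$ and $\sup_{s>0}s^{q}|\{H>s\}|<\infty$. Then for every starting point equation \eqref{sde} has a solution, which is unique in law, and these solutions form a strong Feller process.
\end{corollary}

Indeed, take $\phi(s)=(\ln s)^{-1}(\ln\ln s)^{-2}$ for large $s$. Then $\sum_{j}\phi(2^{j})<\infty$, so that $b\in\frB$, and \eqref{W} holds because $q>2$. In particular, the corollary covers any $b$ with
$$
|b(t,x)|\leq\sum_{k}\frac{c_{k}}{|x-x_{k}|+|t-t_{k}|^{1/2}},\qquad c_{k}\geq0,\quad\sum_{k}c_{k}<\infty,
$$
however large the last sum is.

In the following examples $\sigma$ is the unit matrix, $e_{1}$ is the first basis vector, and $\sign0=0$.

\begin{example}\label{e1}
Suppose that \eqref{W} fails. As in \cite{GG}, we use a drift that pushes the process away from a hyperplane. Let $\psi(t)=(t\ln\ln(1/t))^{1/2}$ and
\begin{equation}\label{ex}
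b(t,x)=2\psi'(t)\,I_{|x|\leq4\psi(t)}\,(\sign x^{1})\,e_{1}
\end{equation}
for $0<t<t_{0}$, with $b=0$ for other $t$. If $t_{0}$ is small, then $\psi'$ is comparable to $\psi/t$ on $(0,t_{0})$. By \eqref{1.1}, $\|b(t,\cdot)\|_{p}^{q}$ is then comparable to $t^{-1}(\ln\ln(1/t))^{q-1}$. For small $t_{0}$ we also have $H\geq t^{-1/q}$ wherever $H\neq0$. Hence
$$
\int H^{q}\phi(H)\leq N\int_{0}^{t_{0}}\big(\ln\ln(1/t)\big)^{q-1}\phi(t^{-1/q})\,\frac{dt}t<\infty,
$$
so that $b\in\frB$.

By the law of the iterated logarithm, the stopping time
$$
\tau=t_{0}\wedge\inf\{t>0:|w_{t}|\geq2\psi(t)\}
$$
is positive (a.s.). Both processes $w_{t}\pm2\psi(t)e_{1}$ solve \eqref{sde} on $[0,\tau]$ and start from the origin. They can be continued after $\tau$ because $b$ is bounded away from $t=0$. Their first coordinates have opposite signs for all small $t$, so their distributions are mutually singular.

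Next, choose $t_{1}>0$ so that $P(\tau>t_{1})\geq3/4$, and let $u(t,x)=E_{t,x}\sign x^{1}_{t_{1}}$ for a strong Markov process $X$ as in Section \ref{s4}. Let $0<t<t_{1}$. Since $\psi$ increases, with probability at least $3/4$ we have $|w_{s}-w_{t}|<2\psi(s)$ for all $s\in[t,t_{1}]$. On this event the solution starting from $(t,\pm2\psi(t)e_{1})$ equals $w_{s}-w_{t}\pm2\psi(s)e_{1}$. Thus $\pm u(t,\pm2\psi(t)e_{1})\geq1/2$, and the caloric function $u$ is discontinuous at the origin.
\end{example}

\begin{example}\label{e2}
Suppose that \eqref{S} fails. Luo and Zhao (\cite{LZ}, Theorem 1.4 and its proof) construct, for every $d\geq2$, a vector field $V\in C_{0}^{\infty}(\bR^{d})$ such that equation \eqref{sde} with $b(t,x)=t^{-1/2}V(x/\sqrt t)I_{0<t\leq1}$ has no strong solution starting from the origin. For this drift $\|b(t,\cdot)\|_{p}=\|V\|_{p}\,t^{-1/q}$, so \eqref{M} holds. The integral in \eqref{I} equals
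$$
2\int_{\bR^{d}}|V(y)|^{d+2}\int_{|V(y)|}^{\infty}\phi(s)\,\frac{ds}s\,dy,
$$
which is also finite. So $b\in\frB$.
\end{example}

\begin{example}\label{e3}
Suppose that \eqref{H} fails. For $n\geq n_{0}$, with $n_{0}$ large, we can choose $s_{n}\in(0,1/4)$ such that $s_{n+1}<t_{n}:=s_{n}^{n}$ and
$$
\sum_{n}n^{2q-1}|\ln s_{n}|\,\phi(s_{n}^{-1/q})<\infty .
$$
For $t\in(t_{n},s_{n})$ define $b$ by \eqref{ex} with $\psi(t)=n\sqrt t$, and let $b=0$ for other $t$. On $(t_{n},s_{n})$ we have $\|b(t,\cdot)\|_{p}^{q}=Nn^{2q-2}/t$, and $H\geq s_{n}^{-1/q}$ wherever $H\ne0$. Hence $b\in\frB$.

Let $u(t,x)=E_{t,x}\sign x^{1}_{1}$. For $0<t<1$ solutions are unique in law, so by symmetry $u(t,x)=0$ if $x^{1}=0$. Consequently, for $x^{1}>0$, $u(t,x)$ is the probability that $x_{s}^{1}$ stays positive until time $1$. Since $b^{1}\geq0$ for $x^{1}>0$, this probability is at least $c(x^{1}\wedge1)$, with an absolute constant $c>0$.

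Consider the event that, on each interval $[4^{k}t_{n},4^{k+1}t_{n}]$ with $k\geq0$ and $4^{k}t_{n}<s_{n}$, the process $w$ stays within $n2^{k-1}\sqrt{t_{n}}$ of its value at the left end. By scaling and independence, this event has probability at least $t_{n}^{\alpha_{n}}$, where $\alpha_{n}\to0$. On it $|w_{s}-w_{t_{n}}|\leq n\sqrt s$ for $s\in[t_{n},s_{n}]$. So the solution starting from $(t_{n},2n\sqrt{t_{n}}\,e_{1})$ satisfies $x^{1}_{s}\geq n\sqrt s$ on this interval. Therefore
$$
u(t_{n},2n\sqrt{t_{n}}\,e_{1})-u(t_{n},0)\geq c\,t_{n}^{\alpha_{n}+1/(2n)} .
$$
Since $2n\sqrt{t_{n}}\leq t_{n}^{1/4}$ for large $n$, the function $u$ is not H\"older continuous near the origin with any exponent.
\end{example}

\end{document}
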